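\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{The heat trace on symmetric spaces and polynomial extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\LL{\mathcal L}
\def\KK{\mathcal K}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\begin{document}
\begin{abstract}
We extend Polterovich's finite formula for the heat trace coefficients $a_n$
of spheres to all symmetric spaces of compact type. The formula holds with
$2n$ or more terms, and on every such space it fails with $2n-1$ terms.
In rank one, a change of weights lowers $2n$ to $n$, the least value possible
for a universal linear formula. The proofs rest on a local theorem, which
gives the optimal number of terms in the Polterovich--Weingart formula when
the squared distance is replaced by an approximation of any given order.
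\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Heat trace asymptotics on symmetric spaces}
Let $M$ be a closed Riemannian manifold of dimension $d$ with Laplacian
$\Delta\ge0$. We write $\kappa=d/2$ and $(y)_m=y(y+1)\cdots(y+m-1)$.
The heat invariants $a_n$ are defined by
$$
\operatorname{Tr}e^{-t\Delta}\sim\sum_{n=0}^\infty a_nt^{n-\kappa}
\quad(t\to0+),\qquad a_0=(4\pi)^{-\kappa}\operatorname{vol}(M).
$$
In all theorems below $n\ge1$. For the unit sphere, whose eigenvalues
$\lambda_k=k(k+d-1)$ have multiplicities $N_k$, Polterovich
[P2, Theorem 1.1.2] proved that
\begin{equation}
\label{sp}
a_n=\sum_{j=1}^{\omega}
\frac{2(-1)^n\Gamma(\omega+\kappa+1)}{(\omega-j)!\,(j+n)!\,(2j+d)!}
\sum_{k=1}^j(-1)^k\binom{2j+d-1}{j-k}N_k\lambda_k^{j+n}
\end{equation}
whenever $\omega\ge2n$. Other formulas are known for spheres and rank one
spaces (see [CW], [KL]). For arbitrary symmetric spaces, Avramidi [Av]
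expressed the generating function of the $a_n$ as an integral over the
holonomy algebra. Our first result is a finite spectral formula of the type
(\ref{sp}) in every rank.

Let $M=G/K$ be a simply connected symmetric space of compact type with base
point $o$. Let $\mathfrak a\subset T_oM$ be the tangent space of a maximal
flat, identified with its dual by the metric. Let $\Sigma$ be the system of
restricted roots, with multiplicities $m_\alpha$. Put $R=2\Sigma$,
$g_{2\alpha}=m_\alpha/2$, and $g_\beta=0$ for $\beta\notin R$. As usual,
$\alpha^\vee=2\alpha/|\alpha|^2$,
$\rho=\frac12\sum_{\alpha\in R^+}g_\alpha\alpha$, and $P^+$ is the set of
dominant weights of $R$. The eigenvalues of $\Delta$ are
$$
\lambda(\mu)=\langle\mu,\mu+2\rho\rangle,\qquad\mu\in P^+.
$$
For each irreducible component $R_i$ of $R$, let $S_i$ be its set of shortest
roots. Put $S=\bigcup S_i$ and
$\gamma_\nu=\operatorname{rank}R_i/(2|S_i||\nu|^2)$ for $\nu\in S_i$.
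Define a difference operator on functions on $P^+$ by
\begin{gather*}
(\LL u)(\mu)=\sum_{\nu\in S,\ \mu+\nu\in P^+}
\gamma_\nu V_\nu(\mu)\bigl(u(\mu+\nu)-u(\mu)\bigr),\\
V_\nu(\mu)=\prod_{\alpha\in R,\ \langle\nu,\alpha^\vee\rangle>0}
\frac{\bigl(\langle\mu+\rho,\alpha^\vee\rangle+\frac12g_{\alpha/2}+g_\alpha
\bigr)_{\langle\nu,\alpha^\vee\rangle}}
{\bigl(\langle\mu+\rho,\alpha^\vee\rangle+\frac12g_{\alpha/2}
\bigr)_{\langle\nu,\alpha^\vee\rangle}}.
\end{gather*}

\begin{theorem}
\label{main}
For every simply connected symmetric space of compact type and every integer
$\omega\ge2n$,
\begin{equation}
\label{sym}
a_n=(-1)^na_0\sum_{j=1}^{\omega}\binom{\omega+\kappa}{\omega-j}
\frac{(-1)^j}{j!\,(j+n)!}\,\bigl(\LL^j\lambda^{j+n}\bigr)(0).
\end{equation}
For $\omega=2n-1$ this formula is false on every such space.
\end{theorem}

The ratio $a_n/a_0$ is a local quantity, so (\ref{sym}) also applies to all
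manifolds covered by $M$. As an example, take $SU(3)/SO(3)$, where $R=A_2$
and $g_\alpha=1/2$, scaled so that $|\alpha|^2=2$. Then
$(\LL\lambda^2)(0)=10$ and $(\LL^2\lambda^3)(0)=525/2$. Hence $a_1/a_0=5/8$,
which is one sixth of the scalar curvature.

Theorem \ref{main} comes from a result about arbitrary manifolds. In [P1] the
local heat invariants were expressed through $\Delta^{j+n}r^{2j}$,
$j\le\omega$, where $r$ is the distance function and $\omega\ge3n$.
Weingart [We] lowered this bound to $\omega\ge n$. To get a finite sum over
the spectrum one replaces $r^2$ by another function $\phi$, and then the known
general bound is still $3n$ ([P2, Theorem 2.1.3], [LX, Theorem 1.3]).
The bound $2n$ was reached for spheres in [P2] by hypergeometric
computations, and for K\"ahler normal coordinates in [LX] by counting graphs.
We prove in Theorem \ref{loc} that if $\phi=r^2+O(r^{k+2})$, then the optimal
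bound is
$$
\omega\ge n+\lfloor2n/k\rfloor,
$$
for every operator of Laplace type.

\subsection{Rank one case}
Let $M$ be a sphere $S^d$, $d\ge1$, or a projective space over $\mathbb R$,
$\mathbb C$, $\mathbb H$ or $\mathbb O$, scaled to have diameter $\pi$.
Its eigenvalues are $\lambda_k=k(k+z)$, where $z$ equals respectively
$$
d-1,\qquad\kappa-\tfrac12,\qquad\kappa,\qquad\kappa+1,\qquad\kappa+3.
$$
Put
\begin{equation}
\label{A}
A_{n,\omega}=\sum_{j=1}^{\omega}
\frac{(-1)^na_0\,(\kappa)_{\omega+1}}{(\omega-j)!\,(j+n)!\,(j+\kappa)}
\sum_{k=1}^j\frac{(-1)^k(2k+z)\lambda_k^{j+n}}{k!\,(j-k)!\,(k+z)_{j+1}}.
\end{equation}
On the sphere $a_0=\Gamma(\kappa)/(d-1)!$ and
$N_k=\frac{(2k+d-1)(k+d-2)!}{k!\,(d-1)!}$, so $A_{n,\omega}$ is the
right-hand side of (\ref{sp}).

\begin{theorem}
\label{one}
Let $M$ be any of these spaces.

{\rm(a)} If $\omega\ge2n$, then $a_n=A_{n,\omega}$.

{\rm(b)} If $\max(1,n-1)\le\omega<2n$, then
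$(-1)^{n+\omega+1}(a_n-A_{n,\omega})>0$.

{\rm(c)} If $M=S^d$ and $0\le\omega<n$, then $(a_n-A_{n,\omega})/a_0$ is a
polynomial in $d$ with leading term $d^{2n}/(6^nn!)$.
\end{theorem}

It is stated in [P2] that (\ref{sp}) breaks down below $2n$, with reference
to the case $d=1$, $\omega=2n-1$. Part (b) proves this in every dimension for
$\max(1,n-1)\le\omega<2n$. Part (c) proves it for each smaller $\omega$ in all
but at most $2n$ dimensions. It also shows that the sign rule (b) does not
extend to $\omega=n-2$. Exceptions do occur for $\omega=0$, since $a_n=0$ on
$S^1$ and $a_6=0$ on $S^5$ (see [P2]). We do not know whether there are any
exceptions with $1\le\omega\le n-2$.

\subsection{A formula with half as many eigenvalues}
By Theorem \ref{one}, the only way to get below $2n$ in general is to change
the weights. Define two power series in $t$:
\begin{align*}
C_j(t)&=\frac{j!}{t^j}\sum_{k=0}^je^{-t\lambda_k}
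\prod_{0\le l\le j,\ l\ne k}\frac1{\lambda_l-\lambda_k},\\
F_j(t)&=\sum_{m=0}^\infty(\kappa+j)_m(4t)^m\,
[r^{2m}]\left(\frac{\sin(r/2)}{r/2}\right)^{2j}.
\end{align*}
Here $[r^m]$ denotes the coefficient of $r^m$.

\begin{theorem}
\label{half}
For the spaces of section 1.2 and every integer $\omega\ge n$,
\begin{equation}
\label{hf}
a_n=a_0\sum_{j=1}^{\omega}\binom{-\kappa}{j}\binom{\omega+\kappa}{\omega-j}\,
[t^n]\frac{C_j(t)}{F_j(t)}.
\end{equation}
\end{theorem}

Thus $\lambda_1,\dots,\lambda_n$ suffice where (\ref{sp}) needs
$\lambda_1,\dots,\lambda_{2n}$. For instance, on $S^2$ we get
$a_2=-3\cdot\frac8{45}+\frac35=\frac1{15}$. The same construction works on any
manifold, and no universal linear formula can have $\omega<n$; the precise
statement is Theorem \ref{rad}.

\subsection{Combinatorial identities}
In flat space the method gives an identity in any number of variables.

\begin{theorem}
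\label{id}
Let $S=-S$ be a finite subset of $\mathbb R^d$. Let
$\gamma_\nu=\gamma_{-\nu}>0$ satisfy
$2\sum_{\nu\in S}\gamma_\nu\langle\nu,v\rangle^2=|v|^2$ for all $v$, and put
$\mathcal Du(\xi)=\sum_{\nu\in S}\gamma_\nu(u(\xi+\nu)-u(\xi))$. Then the
polynomial
$$
\sum_{j=0}^{\omega}\binom{\omega+\kappa}{\omega-j}
\frac{(-1)^j}{j!\,(j+n)!}\,\mathcal D^j|\xi|^{2j+2n}
$$
is zero for $\omega\ge2n$, and is a nonzero constant for $\omega=2n-1$.
\end{theorem}

The case $d=1$, $S=\{\pm1\}$ is Zeilberger's $S^1$-identity
([Z], [P2, section 3.1]).

\subsection{Structure of the paper}
Sections 2.1 and 2.2 contain the two local theorems. In section 2.3 we combine
the first of them with the Pieri formula for spherical functions and obtain
Theorem \ref{main}. Theorem \ref{id} is proved in section 3, and Theorems
\ref{one} and \ref{half} in section 4. Two lemmas on polynomials are postponed
to section 5.

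\section{Heat invariants and spherical functions}

\subsection{Local heat invariants as extrapolated values}
Let $L$ be an operator of Laplace type on a vector bundle $E$ over a closed
Riemannian manifold $M$. Fix $x\in M$. The heat kernel of $L$ at $(x,x)$ has an
expansion $\sum a_n(x)t^{n-\kappa}$ with $a_n(x)\in\operatorname{End}E_x$.
We use normal coordinates $v$ at $x$, and write $\overline q$ for the mean of a
function $q$ over the sphere $|v|=1$. For a smooth real function $\phi$ and a
smooth section $\psi$, both defined near $x$, put
$$
T_{n,\omega}=(4\pi)^{-\kappa}(-1)^n\sum_{j=0}^{\omega}
\binom{\omega+\kappa}{\omega-j}\frac{L^{j+n}(\phi^j\psi)(x)}{4^jj!\,(j+n)!}.
$$

\begin{theorem}
\label{loc}
Let $k\ge1$ and $\phi=|v|^2+q(v)+O(|v|^{k+3})$, where $q$ is a homogeneous
polynomial of degree $k+2$, possibly zero. Put $m=\lfloor2n/k\rfloor$.

{\rm(a)} If $\omega\ge n+m$, then $T_{n,\omega}=a_n(x)\psi(x)$.

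{\rm(b)} If $k$ divides $2n$, then
$$
a_n(x)\psi(x)-T_{n,n+m-1}=
\frac{(-1)^{n+m}4^n(\kappa)_{n+m}}{(4\pi)^\kappa\,m!}\;\overline{q^m}\,\psi(x).
$$

{\rm(c)} If $k\le2n$ and $\psi(x)\ne0$, then $T_{n,n+m-1}\ne a_n(x)\psi(x)$
for some $\phi$ of the above form.
\end{theorem}

\noindent{\bf Proof.}
We build on Weingart's argument for $\phi=|v|^2$. Let $\Delta_0\ge0$ be the
flat Laplacian in the variables $v$. By [We, Theorem 2.1], there are smooth
maps $U_a(v)\colon E_{\exp_xv}\to E_x$, $a\ge0$, with
$U_a(0)=(4\pi)^\kappa a_a(x)$ and $U_0(0)=\operatorname{Id}$, such that for all
$p\ge0$ and all sections $\chi$
\begin{equation}
\label{int}
\frac{(-L)^p\chi(x)}{p!}=\sum_{b=0}^p\frac{(-\Delta_0)^b(U_{p-b}\chi)(0)}{b!}.
\end{equation}
(The $U_a$ are the off-diagonal heat coefficients multiplied by the volume
density.) For a smooth function $F$, let $\langle F\rangle_b$ be the mean over
$|v|=1$ of its homogeneous Taylor component of degree $2b$. Then
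$$
(-\Delta_0)^bF(0)=4^bb!\,(\kappa)_b\langle F\rangle_b.
$$
Indeed, both sides are rotation invariant functionals of that component, and
they agree on $|v|^{2b}$. For integers $j,n\ge0$ define
\begin{equation}
\label{c}
c_n(j)=\frac{(-L)^{j+n}(\phi^j\psi)(x)}{4^j(\kappa)_j(j+n)!}.
\end{equation}
Since $\phi^j$ vanishes to order $2j$, (\ref{int}) gives
\begin{equation}
\label{c1}
c_n(j)=\sum_{b=0}^n4^b(\kappa+j)_b\,\langle\phi^jU_{n-b}\psi\rangle_{j+b}.
\end{equation}
Write $\phi=|v|^2+\eta$ and expand $\phi^j$ by the binomial theorem. We have
$$
\langle|v|^{2j-2i}\eta^iU_{n-b}\psi\rangle_{j+b}=
\langle\eta^iU_{n-b}\psi\rangle_{i+b}.
$$
This is independent of $j$, and it vanishes unless $(k+2)i\le2i+2b$. Therefore
\begin{equation}
\label{c2}
c_n(j)=\sum_{b=0}^n\ \sum_{0\le i\le2b/k}4^b(\kappa+j)_b\binom ji
\langle\eta^iU_{n-b}\psi\rangle_{i+b}.
\end{equation}
So $c_n$ is a polynomial in $j$ of degree at most $n+m$. Only the term $b=n$,
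$i=m$ contributes to the coefficient of $j^{n+m}$, which equals
\begin{equation}
\label{lead}
\frac{4^n}{m!}\,\langle\eta^mU_0\psi\rangle_{n+m}.
\end{equation}
At $j=-\kappa$ all terms of (\ref{c2}) with $b>0$ vanish, so
\begin{equation}
\label{val}
c_n(-\kappa)=(4\pi)^\kappa a_n(x)\psi(x).
\end{equation}

The Lagrange interpolation polynomial of $c_n$ with nodes $0,\dots,\omega$
takes at $-\kappa$ the value
\begin{equation}
\label{lag}
\sum_{j=0}^\omega\ell_jc_n(j)=(4\pi)^\kappa T_{n,\omega},\qquad
\ell_j=\binom{-\kappa}j\binom{\omega+\kappa}{\omega-j}.
\end{equation}
For $\omega\ge n+m$ the interpolation is exact, which proves (a). For
$\omega=n+m-1$ the error at $-\kappa$ is (\ref{lead}) multiplied by
$\prod_{j=0}^\omega(-\kappa-j)=(-1)^{n+m}(\kappa)_{n+m}$. If $km=2n$, the Taylor
series of $\eta^mU_0\psi$ begins in degree $2n+2m$ with $q^m\psi(x)$. This
proves (b).

For (c) take $\eta=v_1^{k+2}+\epsilon v_1^{k'+2}$, where $k'=2n-(m-1)k\ge k$.
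Then $\langle\eta^mU_0\psi\rangle_{n+m}$ is a polynomial in $\epsilon$ with
linear coefficient $m\,\overline{v_1^{2n+2m}}\,\psi(x)\ne0$. So it is nonzero
for some $\epsilon$. \qed

\smallskip
\noindent{\bf Remark.}
The case $k>2n$ contains Weingart's bound. By (b) with $k=1$, the bound $3n$
cannot be lowered for any $\phi$ with a nonzero cubic term. The case $k=2$
replaces $3n$ by $2n$ in [P2, Theorem 2.1.3]. It also covers the squared
chordal distance of any isometric immersion of $M$ in a Euclidean space. There
$q=-|\mathrm{II}(v,v)|^2/12$, so $2n$ is the exact threshold at every point
where the second fundamental form $\mathrm{II}$ is nonzero.

\subsection{Functions of the distance}
Let $\phi=f(|v|^2)$, where $f$ is smooth and $f(s)=s+O(s^2)$. Define
polynomials $f_m(j)$ by the formal expansion $(f(s)/s)^j=\sum f_m(j)s^m$, and
put
\begin{equation}
\label{Phi}
\Phi_b(j,t)=\sum_{m=0}^\infty(\kappa+j)_{b+m}f_m(j)(4t)^{b+m},\qquad b\ge0.
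\end{equation}
With $c_n(j)$ as in (\ref{c}), let $C(j,t)=\sum_{n\ge0}c_n(j)t^n$.

\begin{theorem}
\label{rad}
{\rm(a)} For every operator $L$ of Laplace type and every $\omega\ge n$,
$$
a_n(x)\psi(x)=(4\pi)^{-\kappa}\sum_{j=0}^\omega\ell_j\,
[t^n]\frac{C(j,t)}{\Phi_0(j,t)}.
$$
In particular, there are polynomials $p_0,\dots,p_n$, depending only on $d$,
$n$ and $f$, such that
\begin{equation}
\label{univ}
a_n(x)\psi(x)=\sum_jp_j(L)(\phi^j\psi)(x).
\end{equation}

{\rm(b)} Fix $M$, $x$ and any $\phi=|v|^2+O(|v|^3)$. There are no polynomials
$p_0,\dots,p_{n-1}$, of whatever degrees, for which (\ref{univ}) holds for all
functions $\psi$ and all operators $L=\Delta+c$, $c\in\mathbb R$.
\end{theorem}

\noindent{\bf Proof.}
(a) Substituting $\phi^j=\sum f_m(j)|v|^{2j+2m}$ into (\ref{c1}) we get
$$
C(j,t)=\sum_{a,b\ge0}t^a\langle U_a\psi\rangle_b\,\Phi_b(j,t).
$$
By Lemma \ref{deg} (see section 5.2), $[t^n](C/\Phi_0)$ is a polynomial in $j$
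of degree at most $n$. Since $\Phi_0(-\kappa,t)=1$, its value at $j=-\kappa$ is
(\ref{val}). It remains to apply Lagrange interpolation.

(b) Suppose that such polynomials exist. They are not all zero. Let
$\delta=\max_j(\deg p_j-j)$, and let $u_j$ be the coefficient of $p_j$ in degree
$j+\delta$. Take $\psi=|v|^{2b}$ and write
$$
p_j(\Delta+c)=\sum_ip_j^{(i)}(c)\,\Delta^i/i!.
$$
The number $\Delta^i(\phi^j\psi)(x)$ is zero for $i<j+b$, and equals
$(-4)^ii!\,(\kappa)_i$ for $i=j+b$. So the right-hand side of (\ref{univ}) has
degree at most $\delta-b$ in $c$.

For $b=0$ the left-hand side has degree $n$ in $c$, because
$e^{-tL}=e^{-tc}e^{-t\Delta}$. Hence $\delta\ge n$. For $1\le b\le n$ the
left-hand side is zero, and the coefficient of $c^{\delta-b}$ gives
$$
\sum_{j=0}^{n-1}u_j(j+\delta)!\,(-4)^j(\kappa)_j\cdot(\kappa+j)_b=0.
$$
The determinant of the $n\times n$ matrix $\bigl((\kappa+j)_b\bigr)$ is
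$(\kappa)_n$ times a nonzero Vandermonde determinant. So all $u_j$ vanish,
contrary to the choice of $\delta$. \qed

\subsection{Application of the Pieri formula}
We return to the notation of section 1.1. Let $Y_\mu$, $\mu\in P^+$, be the
spherical functions on $M$, so that $Y_0=1$, $Y_\mu(o)=1$ and
$\Delta Y_\mu=\lambda(\mu)Y_\mu$. Their restrictions to $\exp_o\mathfrak a$ are
the normalized Heckman--Opdam Jacobi polynomials of $(R,g)$ (see
[He, Chapter V], [HS, Part I]). For irreducible $R$, reduced or not, they
satisfy the following Pieri formula at $\exp_oH$, $H\in\mathfrak a$:
\begin{equation}
\label{pieri}
\sum_{\nu\in S}\bigl(e^{i\langle\nu,H\rangle}-1\bigr)Y_\mu=
\sum_{\nu\in S,\ \mu+\nu\in P^+}V_\nu(\mu)(Y_{\mu+\nu}-Y_\mu).
\end{equation}
This is Chalykh's difference equation [Ch, Theorems 6.9 and 6.12] at the
spectral value $\mu+\rho$. See [DE], sections 3 and 4.2 (the quasi-minuscule
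case) and section 5 (the case $\ell=1$).

The restriction $\mu+\nu\in P^+$ arises as follows. For generic $g$ the other
terms vanish, because a simple root gives a zero in the numerator of $V_\nu$.
The remaining terms are continuous for all positive $g$. Indeed, a factor in
the denominator of $V_\nu(\mu)$ is positive if $\alpha$ is a positive root. If
$\alpha$ is negative, the factor is at most $-1$, since
$\langle\mu+\nu,\alpha^\vee\rangle\le0$.

\smallskip
\noindent{\bf Proof of Theorem \ref{main}.}
Let $\LL$ act on the index of $Y_\mu$, and put $\phi=-4(\LL Y_\bullet)(0)$.
This is a smooth $K$-invariant function on $M$. Spherical functions of a
product are products of spherical functions, so we may add the formulas
(\ref{pieri}) for the irreducible components, with the weights $\gamma_\nu$.
Every $K$-orbit meets $\exp_o\mathfrak a$, and therefore
$$
\phi(\exp_oH)=4\sum_{\nu\in S}\gamma_\nu\bigl(1-\cos\langle\nu,H\rangle\bigr),
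\qquad\frac\phi4\,Y_\mu=-(\LL Y_\bullet)(\mu).
$$
Iterating, we get $(\phi/4)^j=(-1)^j(\LL^jY_\bullet)(0)$. Hence
\begin{equation}
\label{walk}
\Delta^{j+n}\bigl((\phi/4)^j\bigr)(o)=(-1)^j\bigl(\LL^j\lambda^{j+n}\bigr)(0).
\end{equation}

On the span of $R_i$, the quadratic form
$2\sum_{\nu\in S_i}\gamma_\nu\langle\nu,H\rangle^2$ is invariant under the Weyl
group, which acts irreducibly. Its trace is $\operatorname{rank}R_i$, so it
equals $|H|^2$. Thus
$$
\phi(\exp_oH)=|H|^2-\frac16\sum_{\nu\in S}\gamma_\nu\langle\nu,H\rangle^4
+O(|H|^6).
$$
Every $v\in T_oM$ is $K$-conjugate to a vector in $\mathfrak a$, and $S$ spans
$\mathfrak a$. So $\phi$ satisfies the hypothesis of Theorem \ref{loc} with
$k=2$, and $q(v)<0$ for $v\ne0$. Take $L=\Delta$ and $\psi=1$, and note that
$a_n=\operatorname{vol}(M)a_n(o)$. Then Theorem \ref{loc}(a) and (\ref{walk})
give (\ref{sym}). Since $\overline{q^n}\ne0$, Theorem \ref{loc}(b) shows that
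(\ref{sym}) fails for $\omega=2n-1$. \qed

\section{Proof of the identity}

\subsection{Proof of Theorem \ref{id}}
Consider the Laplacian of a flat torus, for which $a_n(x)=0$. Near $v=0$ put
$$
\phi=4\sum_{\nu\in S}\gamma_\nu\bigl(1-e^{i\langle\nu,v\rangle}\bigr),\qquad
\psi=e^{i\langle\xi,v\rangle}.
$$
The function $\phi$ is real and satisfies the hypothesis of Theorem \ref{loc}
with $k=2$ and $q=-\frac16\sum\gamma_\nu\langle\nu,v\rangle^4$, which is negative
for $v\ne0$. Multiplication by $\phi/4$ acts on $e^{i\langle\xi,v\rangle}$ as
$-\mathcal D$ in the variable $\xi$. Hence
$$
\Delta^{j+n}\bigl((\phi/4)^j\psi\bigr)(0)=(-1)^j\mathcal D^j|\xi|^{2j+2n}.
$$
Since $\psi(0)=1$, the two assertions follow from parts (a) and (b) of
Theorem \ref{loc}. \qed

\section{Proofs of Theorems \ref{one} and \ref{half}}

\subsection{Proof of Theorem \ref{one}}
(a) In polar coordinates the volume density of $M$ is proportional to
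$\sin^{d-1}(r/2)\cos^{2z-d+1}(r/2)$ (see [He, Chapter I]). As in [P2], take
$\phi=2-2\cos r=4\sin^2(r/2)$ and $\psi=1$. Applying the radial part of the
Laplacian, we find
$$
\Delta(\phi/4)^j=\lambda_j(\phi/4)^j-j(j+\kappa-1)(\phi/4)^{j-1}.
$$
It follows that
$$
\Delta^{j+n}\bigl((\phi/4)^j\bigr)(o)=
(-1)^jj!\,(\kappa)_j\,h_n(\lambda_0,\dots,\lambda_j),
$$
where $h_n$ is the complete homogeneous symmetric polynomial. Therefore
\begin{equation}
\label{P}
c_n(j)=(-1)^nP_n(j),\qquad
P_n(j)=\frac{j!}{(j+n)!}\,h_n(\lambda_0,\dots,\lambda_j).
\end{equation}
The numbers $h_n(\lambda_0,\dots,\lambda_j)$ are the Jacobi--Stirling numbers
of [EKLWY]. See [GLZ] for their polynomial dependence on $j$, and [MW] for
their expansion in a binomial basis.

We use the standard formula
\begin{equation}
\label{dd}
h_n(\lambda_0,\dots,\lambda_j)=\sum_{k=0}^j\lambda_k^{j+n}
\prod_{0\le l\le j,\ l\ne k}\frac1{\lambda_k-\lambda_l}.
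\end{equation}
For $n\ge1$ the term $k=0$ vanishes. Since $\lambda_k-\lambda_l=(k-l)(k+l+z)$,
the product for $k\ge1$ equals
$(-1)^{j-k}(2k+z)/\bigl(k!\,(j-k)!\,(k+z)_{j+1}\bigr)$. Also
$j!\,\ell_j=(-1)^j(\kappa)_{\omega+1}/\bigl((\omega-j)!\,(j+\kappa)\bigr)$.
Together with (\ref{val}) this gives, for all $\omega\ge0$,
\begin{equation}
\label{AP}
\frac{A_{n,\omega}}{a_0}=(-1)^n\sum_{j=0}^\omega\ell_jP_n(j),\qquad
\frac{a_n}{a_0}=(-1)^nP_n(-\kappa).
\end{equation}
By (\ref{c2}) with $k=2$, the polynomial $P_n$ has degree at most $2n$. This
proves (a).

(b) The relation
$$
h_n(\lambda_0,\dots,\lambda_j)=h_n(\lambda_0,\dots,\lambda_{j-1})
+\lambda_jh_{n-1}(\lambda_0,\dots,\lambda_j)
$$
translates into the identity of polynomials
\begin{equation}
\label{rec}
(n+j\nabla)P_n=j(j+z)P_{n-1},\qquad P_0=1,
\end{equation}
where $\nabla P(j)=P(j)-P(j-1)$. Write
$P_n=\sum_m\beta_{n,m}\,j^{\underline m}$, where
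$j^{\underline m}=j(j-1)\cdots(j-m+1)$, and put
$$
\Pi_n(w)=\sum_m\beta_{n,m}(\kappa)_mw^m.
$$
The interpolation polynomial with nodes $0,\dots,\omega$ is the part
$m\le\omega$ of the expansion of $P_n$, and
$(-\kappa)^{\underline m}=(-1)^m(\kappa)_m$. So (\ref{AP}) yields
\begin{equation}
\label{tail}
\frac{a_n-A_{n,\omega}}{a_0}=(-1)^n\sum_{m>\omega}(-1)^m\,[w^m]\Pi_n.
\end{equation}

We have $j\nabla j^{\underline m}=mj^{\underline m}$ and
$j\cdot j^{\underline m}=j^{\underline{m+1}}+mj^{\underline m}$. Hence the linear
map $j^{\underline m}\mapsto(\kappa)_mw^m$ takes $j\nabla$ to $w\frac d{dw}$,
and takes multiplication by $j$ to the operator
$$
J=\kappa w+w(1+w)\frac d{dw}.
$$
Thus (\ref{rec}) becomes the recursion of Lemma \ref{pos} (see section 5.1).
Its hypothesis $z\ge\kappa-\frac12$ holds for all our spaces.

Let $p=\omega+1-n$, so that $0\le p\le n$. In the notation of that lemma, the
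right-hand side of (\ref{tail}) is
$$
\sum_{l=0}^ny_l\sum_{i\ge p}(-1)^i\binom li=
\begin{cases}
y_0,&p=0,\\[2pt]
(-1)^p\sum_{l=p}^n\binom{l-1}{p-1}y_l,&p\ge1.
\end{cases}
$$
All $y_l$ are nonnegative and $y_n>0$. If $p=0$, then $n=\omega+1\ge2$, and so
$y_0>0$. In both cases the expression is nonzero and has the sign
$(-1)^p=(-1)^{n+\omega+1}$.

(c) The operator $n+j\nabla$ is invertible on $\mathbb R[j,z]$, preserves the
total degree, and acts on the top homogeneous part as $n+j\,\partial_j$. So
(\ref{rec}) shows by induction that $P_n$ is a polynomial in $(j,z)$ with top
homogeneous part
$$
\frac1{n!}\left(\frac{j^2}3+\frac{jz}2\right)^n.
$$
Setting $j=-d/2$ and $z=d-1$, we see that $a_n/a_0$ is a polynomial in $d$ with
leading term $d^{2n}/(6^nn!)$. On the other hand, $\ell_j$ has degree $\omega$
in $d$, and for a fixed integer $j\ge0$ the value $P_n(j)$ has degree at most
$n$ in $d$. Hence $A_{n,\omega}/a_0$ has degree at most $n+\omega<2n$. \qed

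\subsection{Proof of Theorem \ref{half}}
Apply Theorem \ref{rad}(a) with $L=\Delta$, $\psi=1$ and
$f(r^2)=4\sin^2(r/2)$. By definition $\Phi_0(j,t)=F_j(t)$. Formula (\ref{dd})
holds for $n=0$ as well, and its right-hand side vanishes for $-j\le n<0$.
Therefore (\ref{P}) gives $C(j,t)=C_j(t)$. The term $j=0$ contributes nothing,
since $C_0=F_0=1$. Multiplying by $\operatorname{vol}(M)$ we obtain (\ref{hf}).
\qed

\section{Auxiliary combinatorial lemmas}

\subsection{Positivity}
\begin{lemma}
\label{pos}
Let $\kappa\ge\frac12$, $z\ge\kappa-\frac12$ and
$J=\kappa w+w(1+w)\frac d{dw}$. Define polynomials $\Pi_n$ by $\Pi_0=1$ and
$\bigl(n+w\frac d{dw}\bigr)\Pi_n=J(J+z)\Pi_{n-1}$. Then
$$
\Pi_n=\sum_{m=0}^{n-1}x_mw^m+w^n\sum_{l=0}^ny_l(1+w)^l
$$
with all $x_m,y_l\ge0$. Moreover $y_n>0$, and $y_0>0$ if $n\ge2$.
\end{lemma}

\noindent{\bf Proof.}
Put $e_{m,l}=w^m(1+w)^l$. Let $\KK_n$ be the convex cone generated by
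$1,w,\dots,w^{n-1}$ and $e_{n,0},\dots,e_{n,n}$. The lemma is clear for $n=0$,
and we use induction.

Let $I=\bigl(n+w\frac d{dw}\bigr)^{-1}$. From
$w\frac d{dw}e_{m,l}=(m+l)e_{m,l}-le_{m,l-1}$ we get
\begin{equation}
\label{I}
Ie_{m,l}=\frac{e_{m,l}+l\,Ie_{m,l-1}}{n+m+l}.
\end{equation}
So $Ie_{m,l}$ is a combination of $e_{m,0},\dots,e_{m,l}$ with strictly positive
coefficients. In particular $I\KK_n\subset\KK_n$. Note also that
$$
e_{n-1,l}=w^{n-1}+\sum_{i<l}e_{n,i}\in\KK_n\qquad(l\le n-1).
$$
With $B=\kappa+m+l$ we have $Je_{m,l}=Be_{m+1,l}+me_{m,l}$. Using this twice,
together with $e_{m+2,l}=e_{m+1,l+1}-e_{m+1,l}$, we obtain
\begin{multline}
\label{three}
J(J+z)e_{m,l}=B(B+1)e_{m+1,l+1}\\
+B(m-l+z-\kappa)e_{m+1,l}+m(m+z)e_{m,l}.
\end{multline}

We check that $IJ(J+z)$ maps each generator of $\KK_{n-1}$ into $\KK_n$.
For $m\le n-2$, the polynomial $J(J+z)w^m$ is a nonnegative combination of
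$w^m,w^{m+1},w^{m+2}$, so it lies in $\KK_n$. For $e_{n-1,l}$ with $l\le n-2$,
all coefficients in (\ref{three}) are nonnegative. For the last generator
$B=\kappa+2n-2$, and (\ref{I}) and (\ref{three}) give
\begin{multline*}
IJ(J+z)e_{n-1,n-1}=\frac{B(B+1)}{3n}\,e_{n,n}
+B\left(\frac{B+1}3+z-\kappa\right)Ie_{n,n-1}\\
+(n-1)(n-1+z)\,Ie_{n-1,n-1}.
\end{multline*}
The expression in large parentheses is at least $(2n-2)/3\ge0$. Hence
$\Pi_n\in\KK_n$. By the induction hypothesis, $e_{n-1,n-1}$ occurs in
$\Pi_{n-1}$ with a positive coefficient. The last formula then shows that
$y_n>0$, and that $y_0>0$ for $n\ge2$. \qed

\subsection{A degree bound}
\begin{lemma}
\label{deg}
Let $\Phi_b$ be the series (\ref{Phi}). For all $b,n\ge0$, the coefficient
$[t^n](\Phi_b/\Phi_0)$ is a polynomial in $j$ of degree at most $n$.
\end{lemma}

\noindent{\bf Proof.}
Write $sf'(s)/f(s)=1+\sum_{i\ge1}\epsilon_is^i$. Differentiation of $(f(s)/s)^j$
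gives $mf_m(j)=j\sum_{i=1}^m\epsilon_if_{m-i}(j)$. Since
$(\kappa+j)_{b+m+1}=(\kappa+j)_{b+m}(\kappa+j+b+m)$, it follows that
$$
\Phi_{b+1}=4t\Bigl((\kappa+j+b)\Phi_b+j\sum_{i\ge1}\epsilon_i\Phi_{b+i}\Bigr).
$$
The series $\Phi_0$ has constant term $1$. So the quotients
$Q_b=\Phi_b/\Phi_0$ lie in $\mathbb R[j][[t]]$ and satisfy the same relation,
with $Q_0=1$ and $Q_b=O(t^b)$. This gives the lemma for $n=0$ and for $b=0$.
For $n\ge1$, the relation expresses $[t^n]Q_{b+1}$ as a finite sum of the
polynomials $[t^{n-1}]Q_{b+i}$, $i\ge0$, multiplied by factors of degree at most
one in $j$. Induction on $n$ finishes the proof. \qed

\section*{References}

\noindent [Av] I.G. Avramidi, Heat kernel asymptotics on symmetric spaces,
arXiv:math/0605762.

\smallskip
\noindent [CW] R.S. Cahn, J.A. Wolf, Zeta functions and their asymptotic
expansions for compact symmetric spaces of rank one, Comment. Math. Helv. 51
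(1976), 1--21.

\smallskip
\noindent [Ch] O. Chalykh, Bispectrality for the quantum Ruijsenaars model and
its integrable deformation, J. Math. Phys. 41 (2000), 5139--5167.

\smallskip
\noindent [DE] J.F. van Diejen, E. Emsiz, Difference equation for the
Heckman--Opdam hypergeometric function and its confluent Whittaker limit,
Adv. Math. 285 (2015), 1225--1240; arXiv:1411.0463.

\smallskip
\noindent [EKLWY] W.N. Everitt, K.H. Kwon, L.L. Littlejohn, R. Wellman,
G.J. Yoon, Jacobi--Stirling numbers, Jacobi polynomials, and the left-definite
analysis of the classical Jacobi differential expression, J. Comput. Appl.
Math. 208 (2007), 29--56.

\smallskip
\noindent [GLZ] I.M. Gessel, Z. Lin, J. Zeng, Jacobi--Stirling polynomials and
$P$-partitions, arXiv:1201.0622.

\smallskip
\noindent [HS] G. Heckman, H. Schlichtkrull, Harmonic analysis and special
functions on symmetric spaces, Academic Press, 1994.

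\smallskip
\noindent [He] S. Helgason, Groups and geometric analysis, Academic Press, 1984.

\smallskip
\noindent [KL] Y. Kluth, D.F. Litim, Heat kernel coefficients on the sphere in
any dimension, Eur. Phys. J. C 80 (2020); arXiv:1910.00543.

\smallskip
\noindent [LX] K. Liu, H. Xu, Heat kernel coefficients on K\"ahler manifolds,
arXiv:1311.5510.

\smallskip
\noindent [MW] S.-M. Ma, M.-X. Wang, Binomial expansions of Jacobi--Stirling
numbers and real-rootedness of Jacobi--Stirling descent polynomials,
arXiv:2610.03111.

\smallskip
\noindent [P1] I. Polterovich, Heat invariants of Riemannian manifolds,
Israel J. Math. 119 (2000), 239--252.

\smallskip
\noindent [P2] I. Polterovich, Combinatorics of the heat trace on spheres,
arXiv:math/0105072.

\smallskip
\noindent [We] G. Weingart, A characterization of the heat kernel coefficients,
arXiv:math/0105144.

\smallskip
\noindent [Z] D. Zeilberger, Proof of an identity conjectured by Iossif
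Polterovitch that came up in the Agmon--Kannai asymptotic theory of the heat
kernel, 2000.

\end{document}
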